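\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Baker-like skew-products: a short proof]{A short proof of the
  dimension and measure theorems for baker-like skew-products of
  $\boldsymbol{\beta}$-transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  F\"arm and Persson studied skew-products of two contractions over a
  $\beta$-transformation. For certain sets of parameters they found the
  Hausdorff dimension of the \textsc{srb}-measure, or showed that it is
  absolutely continuous. We give a short and elementary proof of both
  theorems. Transversality is reduced to one explicit inequality, and
  the rest is counting of finite words. The proof needs no symmetric
  $\beta$-shifts, and it gives both results for every $\beta \in (1,2]$.
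\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The fat baker's transformations of Alexander and Yorke
\cite{AlexanderYorke} are the case $\beta = 2$, $\lambda > 1/2$ of the
maps
\begin{equation}\label{eq:map}
  T (x,y) = \left\{ \begin{array}{ll}
    (\lambda x, \beta y) & \text{if } y < 1/\beta, \\
    (\lambda x + 1 - \lambda, \beta y - 1) & \text{if } y \geq 1/\beta,
  \end{array} \right.
\end{equation}
acting on $Q = [0,1) \times [0,1)$, where $0 < \lambda < 1$ and
$1 < \beta \leq 2$. In that case the horizontal marginal of the
\textsc{srb}-measure is a Bernoulli convolution. It is singular when
$1/\lambda$ is a Pisot number, by Erd\H os \cite{Erdos}, and absolutely
continuous for almost every $\lambda \in (1/2,1)$, by Solomyak
\cite{Solomyak}.

Solomyak's proof, and the shorter one by Peres and Solomyak
\cite{PeresSolomyak}, rest on transversality. There is a $\delta > 0$
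such that every power series $g$ with constant term $1$ and
coefficients in $\{-1,0,1\}$ satisfies
\begin{equation}\label{eq:classical}
  |g(x)| < \delta \quad \Longrightarrow \quad g'(x) < -\delta
\end{equation}
for $0 < x < 0.64$. The interval can be enlarged only a little
\cite{ShmerkinSolomyak}. For small $\beta$ it therefore ends long
before $\lambda = 1/\beta$, where $T$ begins to expand area.

F\"arm and Persson \cite{FarmPersson} saw that this obstacle can be
passed, because only series with digits from the $\beta$-shift occur.
These digits appear in reverse order. They therefore compared $\beta$
with the set $S$ of those $\gamma$ for which the $\gamma$-shift is
symmetric under reversal, a set of Hausdorff dimension zero described
by Brown and Yin \cite{BrownYin} and Kwon \cite{Kwon}. They obtained
the dimension of the \textsc{srb}-measure for almost every
$\lambda < 1/\gamma$ when $\beta \leq \gamma \in S$, and absolute
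continuity for almost every $\lambda$ slightly above $1/\beta$ when
$\beta$ is at or slightly below a point of $S$.

Later, Jordan and Rapaport \cite{JordanRapaport} computed the dimension
of the projection of any ergodic measure to a self-similar set with
exponential separation. Together with Hochman's work \cite{Hochman},
this gives the dimension of the horizontal marginal for almost every
$\lambda \in (0,1)$. That route depends on Shmerkin's deep theorem on
$L^q$-dimensions \cite{Shmerkin}, and it does not give absolute
continuity.

Here we prove both theorems of F\"arm and Persson from scratch, with two
simplifications. First, the transversality needs only a lower bound $m$
on the distance between two ones in a $\beta$-expansion. This bound is
unaffected by reversal, so $S$ is not needed. It makes $g(x)/x^{2m+1}$
decrease at a definite rate on an interval reaching beyond $1/\beta$.
The verification takes a few lines, and replaces the argument by
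compactness and cases in \cite[Section~5]{FarmPersson}. Second, we
bound the measure of a rectangle directly from the definition of the
\textsc{srb}-measure, by counting words. This replaces the coding of
the attractor, the natural extension of R\'enyi's measure, the
uniqueness of the \textsc{srb}-measure and the analysis of unstable
manifolds. Both theorems then follow from a single estimate.

The method of averaging over $\lambda$ and sorting pairs of sequences by
their common prefix is that of Pollicott and Simon
\cite{PollicottSimon} and Peres and Solomyak \cite{PeresSolomyak}. It
was applied to piecewise affine maps in \cite{Persson, FarmPersson},
and to finite sums by Benjamini and Solomyak \cite{BenjaminiSolomyak}.
Our division by a power of $x$ is a direct form of the comparison with
$(*)$-functions in \cite{Solomyak, PeresSolomyak}. The only results we
quote are two textbook facts on measures, stated in
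Section~\ref{sec:proofs}.

Section~\ref{sec:betashifts} counts the words of the $\beta$-shift, and
Section~\ref{sec:gaps} bounds the distance between their ones. The
theorems are stated and compared with those of \cite{FarmPersson} in
Section~\ref{sec:results}. Section~\ref{sec:transversality} contains
the transversality inequality, and Section~\ref{sec:proofs} the proofs
of the theorems.

\section[$\beta$-shifts]{$\beta$-shifts}\label{sec:betashifts}

Fix $1 < \beta \leq 2$. For $y \in [0,1)$ write
$\beta y = d(y) + f(y)$, with $d(y) \in \{0,1\}$ and $f(y) \in [0,1)$.
Then $y = \sum_{i \geq 0} d(f^i(y)) \beta^{-i-1}$. It is convenient to
list digits with the latest one first. So for a word
$w = w_0 \ldots w_{n-1}$ of zeros and ones we put
\[
  I_w = \{\, y \in [0,1) : d(f^{n-1-i}(y)) = w_i
  \text{ for } 0 \leq i < n \,\},
\]
and we let $W_n$ be the set of words of length $n$ for which $I_w$ is
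not empty. The set $W_0$ consists of the empty word. The sets $I_w$,
$w \in W_n$, partition $[0,1)$, and on each of them $f^n$ is affine with
slope $\beta^n$. A subword of length $j$ of a word in $W_n$ belongs to
$W_j$.

The following bound is due to R\'enyi \cite{Renyi}. We include the proof.

\begin{lemma}\label{lem:count}
  We have $\# W_n \leq K \beta^n$, where $K = \beta/(\beta - 1)$.
\end{lemma}

\begin{proof}
  By induction, $f^n(I_w)$ is an interval of the form $[0,t)$ for every
  $w \in W_n$. If $1u \in W_n$, then the interval $f^{n-1}(I_u)$ meets
  $[1/\beta,1)$, so it contains $[0,1/\beta)$, and $I_{0u}$ has length
  $\beta^{-n}$. As the sets $I_{0u}$ are disjoint, at most $\beta^n$
  words of $W_n$ begin with $1$. At most $\# W_{n-1}$ begin with $0$.
  Hence $\# W_n \leq 1 + \beta + \dots + \beta^n \leq K \beta^n$.
\end{proof}

\section[Gaps in $\beta$-shifts]{Gaps in $\beta$-shifts}\label{sec:gaps}

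For an integer $m \geq 1$, let $\rho_m \in (0,1)$ be the solution of
\begin{equation}\label{eq:rho}
  \rho_m + \rho_m^{m+1} = 1.
\end{equation}
These numbers increase to $1$. For $\beta > 1$, let $m(\beta)$ be the
least $m$ with $\rho_m > 1/\beta$, and put
$\rho(\beta) = \rho_{m(\beta)}$. Thus $\rho(\beta) > 1/\beta$ for every
$\beta$. Table~\ref{tab:rho} shows the first values.

\begin{table}
  \begin{center}
    \begin{tabular}{r|l|l}
      $m(\beta)$ & range of $\beta$ & $\rho(\beta)$ \\
      \hline
      1 & $(1.6180\ldots,\ 2]$ & $0.6180\ldots$ \\
      2 & $(1.4655\ldots,\ 1.6180\ldots]$ & $0.6823\ldots$ \\
      3 & $(1.3802\ldots,\ 1.4655\ldots]$ & $0.7244\ldots$ \\
      4 & $(1.3247\ldots,\ 1.3802\ldots]$ & $0.7548\ldots$ \\
      5 & $(1.2851\ldots,\ 1.3247\ldots]$ & $0.7780\ldots$
    \end{tabular}
  \end{center}
  \caption{The gap $m(\beta)$ and the endpoint $\rho(\beta)$.}
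  \label{tab:rho}
\end{table}

The next lemma is a well-known special case of Parry's description of
the $\beta$-shift \cite{Parry}.

\begin{lemma}\label{lem:gap}
  If $w \in W_n$ and $w_i = w_{i+\ell} = 1$ with $\ell \geq 1$, then
  $\ell \geq m(\beta)$.
\end{lemma}

\begin{proof}
  There is a point $y \in [0,1)$ with $d(y) = d(f^\ell(y)) = 1$. Then
  $\beta^{-1} + \beta^{-\ell-1} \leq y < 1$, which means that
  $1/\beta < \rho_\ell$.
\end{proof}

\section{Results}\label{sec:results}

Let $T$ be the map \eqref{eq:map} and let $\nu$ be Lebesgue measure on
$Q$. As in \cite{FarmPersson}, the \textsc{srb}-measure of $T$ is the
weak limit of the averages
\[
  \nu_N = \frac{1}{N} \sum_{\ell=0}^{N-1} \nu \circ T^{-\ell}.
\]
We will not need to know that they converge. Throughout, $\mu$ denotes
any weak accumulation point of $(\nu_N)$, a probability measure on
$[0,1]^2$. The exceptional sets of $\lambda$ below do not depend on the
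choice of $\mu$.

\begin{theorem}\label{the:dimension}
  Let $1 < \beta \leq 2$. For almost every $\lambda \in (0,1/\beta)$,
  the measure $\mu$ has Hausdorff dimension
  \[
    1 + \frac{\log \beta}{\log 1/\lambda}.
  \]
  More precisely, this is the dimension of every Borel subset of the
  support of $\mu$ that has positive $\mu$-measure.
\end{theorem}

Theorem~2 of \cite{FarmPersson} gives this dimension for almost every
$\lambda \in (0,1/\gamma)$, where
$\gamma = \inf \{\, \beta' \in S : \beta' \geq \beta \,\}$. Since
$\gamma \geq \beta$, it is contained in Theorem~\ref{the:dimension}.

For maps that expand area, the result is as follows.

\begin{theorem}\label{the:abscont}
  Let $1 < \beta \leq 2$. For almost every
  $\lambda \in (1/\beta, \rho(\beta))$, the measure $\mu$ is absolutely
  continuous with respect to two-dimensional Lebesgue measure.
\end{theorem}

Theorem~3 of \cite{FarmPersson} says that each $\gamma \in S$ has an
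$\varepsilon > 0$ with this property: if
$1/\gamma \leq 1/\beta < 1/\gamma + \varepsilon$, then absolute
continuity holds for almost every
$\lambda \in (1/\beta, 1/\gamma + \varepsilon)$. To recover it, take
\[
  \varepsilon = \rho(\gamma) - 1/\gamma > 0.
\]
For the $\beta$ in question we then have
$\rho(\beta) = \rho(\gamma) = 1/\gamma + \varepsilon$, and
Theorem~\ref{the:abscont} applies. The assumption $\gamma \in S$ is not
used.

\section{Transversality}\label{sec:transversality}

We consider power series
\begin{equation}\label{eq:series}
  g(x) = 1 + \sum_{i=1}^\infty (a_i - b_i) x^i.
\end{equation}
The Lebesgue measure of a set $E$ of real numbers is denoted by $|E|$.

\begin{lemma}\label{lem:transversality}
  Let $m \geq 1$, $\rho = \rho_m$ and $k = 2m+1$. Suppose that
  $a_i, b_i \in \{0,1\}$, and that any two indices $i$ with $b_i = 1$
  differ by at least $m$. Then
  \begin{equation}\label{eq:key}
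    k g(x) - x g'(x) \geq m (1-\rho) \qquad
    \text{for } 0 \leq x \leq \rho.
  \end{equation}
  Consequently, for $0 < c < \rho$ and $\tau > 0$,
  \begin{equation}\label{eq:sublevel}
    \bigl| \{\, x \in [c,\rho] : |g(x)| < \tau \,\} \bigr|
    \leq \frac{2 \tau}{m (1-\rho) c^k}.
  \end{equation}
\end{lemma}

\begin{proof}
  The $i$-th coefficient of $kg - xg'$ is $(k-i)(a_i - b_i)$. Dropping
  non-negative terms, we get
  \begin{equation}\label{eq:split}
    k g(x) - x g'(x) \geq k - \sum_{i<k} (k-i) b_i x^i
    - \sum_{i>k} (i-k) a_i x^i.
  \end{equation}
  Each of the blocks $1, \dots, m$ and $m+1, \dots, 2m$ contains at
  most one index with $b_i = 1$, and $(k-i)\rho^i$ decreases for
  $i < k$. By \eqref{eq:rho}, the first sum is therefore at most
  \[
    2m \rho + m \rho^{m+1} = m + m \rho,
  \]
  and the second is at most
  \[
    \sum_{i>k} (i-k) \rho^i = \frac{\rho^{2m+2}}{(1-\rho)^2} = 1.
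  \]
  Since $k - (m + m\rho) - 1 = m(1-\rho)$, this proves \eqref{eq:key}.

  By \eqref{eq:key}, the function $G(x) = g(x)/x^k$ has
  $G' \leq -m(1-\rho)$ on all of $(0,\rho]$. On the set in
  \eqref{eq:sublevel} we have $|G| < \tau c^{-k}$, and the bound
  follows.
\end{proof}

The two remarks below are not needed for the theorems.

\begin{remark}
  The proof has room to spare. It gives a positive lower bound for
  $kg - xg'$ on $[0,x_1]$ whenever $x_1 < 1$ and
  \[
    2m x_1 + m x_1^{m+1} + \frac{x_1^{2m+2}}{(1-x_1)^2} < 2m+1.
  \]
  Theorem~\ref{the:abscont} holds, with the same proof, with any such
  $x_1 \geq \rho(\beta)$ in place of $\rho(\beta)$. For $m = 1$ one may
  take $x_1 = 0.64$.
\end{remark}

\begin{remark}
  The inequality \eqref{eq:split} also gives Lemma~1 of
  \cite{FarmPersson}, which states \eqref{eq:classical} on an interval
  $[0, 1/\beta + \varepsilon]$ when $(a_i)$ and $(b_i)$ lie in the
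  one-sided $\beta$-shift, for any $\beta > 1$. There
  $0 \leq a_i \leq \beta$, $b_i \geq 0$ and
  $\sum b_i \beta^{-i} \leq 1$. So for $1/\beta \leq x_1 < 1$ and any
  $k \geq 1$ we have on $[0,x_1]$ that
  \[
    kg - xg' \geq \kappa := k - (k-1)(\beta x_1)^k
    - \frac{\beta x_1^{k+1}}{(1-x_1)^2}.
  \]
  For $x_1 = 1/\beta$ and $k$ large, $\kappa$ is positive, and it stays
  so when $x_1$ is increased slightly. Then \eqref{eq:classical} holds
  with $\delta = \kappa/(k+1)$.
\end{remark}

\section{Proofs}\label{sec:proofs}

Fix $1 < \beta \leq 2$, and write $m = m(\beta)$ and
$\rho = \rho(\beta)$. Let $B(z,r)$ be the open disc with centre $z$ and
radius $r$. We use two standard facts about a compactly supported
probability measure $\mu$ in the plane; see
\cite[Chapter~8 and Theorem~2.12]{Mattila}.
\begin{itemize}
\item[(A)] If
  $\iint |z-z'|^{-\alpha} \dd\mu(z) \dd\mu(z') < \infty$, where
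  $\alpha > 0$, then every Borel set of positive $\mu$-measure has
  Hausdorff dimension at least $\alpha$.
\item[(B)] If $\liminf_{r \to 0} r^{-2} \mu(B(z,r)) < \infty$ for
  $\mu$-almost every $z$, then $\mu$ is absolutely continuous.
\end{itemize}

We first derive the estimates common to both theorems. For $w \in W_n$
put
\[
  p_w = p_w(\lambda) = (1-\lambda) \sum_{i=0}^{n-1} w_i \lambda^i.
\]
Iterating \eqref{eq:map} gives
\begin{equation}\label{eq:iterate}
  T^n(x,y) = (p_w + \lambda^n x, f^n(y)) \qquad \text{for } y \in I_w.
\end{equation}
The following lemma contains all that we need to know about $\mu$.

\begin{lemma}\label{lem:rectangle}
  Let $J$ and $E$ be bounded open intervals and let $n \geq 0$. If $M$
  is the number of $w \in W_n$ for which $[p_w, p_w + \lambda^n]$ meets
  $J$, then
  \[
    \mu(J \times E) \leq K M \beta^{-n} |E|.
  \]
\end{lemma}

\begin{proof}
  Let $\ell \geq n$ and suppose that $T^\ell(x,y) \in J \times E$. We
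  have $y \in I_{wu}$ for some $w \in W_n$ and $u \in W_{\ell-n}$. Then
  $T^{\ell-n}(x,y) \in [0,1) \times I_w$, so by \eqref{eq:iterate} the
  first coordinate of $T^\ell(x,y)$ lies in $[p_w, p_w + \lambda^n]$.
  This leaves $M$ choices for $w$, and Lemma~\ref{lem:count} leaves at
  most $K \beta^{\ell-n}$ choices for $u$. For each choice, $y$ belongs
  to $I_{wu} \cap f^{-\ell}(E)$, a set of measure at most
  $\beta^{-\ell} |E|$. Hence
  \[
    \nu(T^{-\ell}(J \times E)) \leq K M \beta^{-n} |E|
    \qquad \text{for all } \ell \geq n.
  \]
  The same bound holds for $\limsup_N \nu_N(J \times E)$, and thus for
  $\mu(J \times E)$, because $J \times E$ is open.
\end{proof}

We count close pairs of words by the function
\[
  P_n(\lambda) = \beta^{-2n} \, \# \{\, (v,w) \in W_n \times W_n :
  |p_v(\lambda) - p_w(\lambda)| < 3 \rho^n \,\}.
\]
Let $\lambda \leq \rho$ and $r = \rho^n$, so that $\lambda^n \leq r$.
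Applying Lemma~\ref{lem:rectangle} first to a square centred at
$z = (x,y)$, and then to a vertical strip, we get
\begin{align*}
  \mu(B(z,r)) &\leq 2 K r \beta^{-n} \,
  \# \{\, w \in W_n : |x - p_w| < 2r \,\}, \\
  \mu \bigl( (p_w - 2r, p_w + 2r) \times (-1,2) \bigr)
  &\leq 3 K \beta^{-n} \, \# \{\, v \in W_n : |p_v - p_w| < 3r \,\}.
\end{align*}
Integrate the first inequality with respect to $\mu$ and insert the
second. The result is
\begin{equation}\label{eq:correlation}
  \int \mu(B(z,\rho^n)) \dd\mu(z) \leq 6 K^2 \rho^n P_n(\lambda)
  \qquad \text{for } 0 < \lambda \leq \rho.
\end{equation}
It remains to show that $P_n$ is small on average.

\begin{lemma}\label{lem:pairs}
  Let $0 < c < \rho$ and $0 < s \leq 1$, and assume that
  $\beta c^s > 1$. There is a constant $C$ such that for all $n$,
  \[
    \int_c^\rho P_n(\lambda) \dd\lambda \leq C \rho^{ns}.
  \]
\end{lemma}

\begin{proof}
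  Let $v, w \in W_n$ have a longest common prefix of length $j$, and let
  $L$ be the measure of the set of $\lambda \in [c,\rho]$ with
  $|p_v - p_w| < 3\rho^n$. If $j < n$, we may assume that $v_j = 1$ and
  $w_j = 0$. Then
  \[
    p_v - p_w = (1-\lambda) \lambda^j g(\lambda),
  \]
  where $g$ is the series \eqref{eq:series} with $a_i = v_{j+i}$ and
  $b_i = w_{j+i}$, both taken to be $0$ when $j+i \geq n$. By
  Lemma~\ref{lem:gap} we may use \eqref{eq:sublevel}, with
  $\tau = 3 \rho^n c^{-j}/(1-\rho)$. It gives
  $L \leq C_1 \rho^n c^{-j}$, where $C_1 \geq 1$ depends only on $m$
  and $c$. This bound also holds if $j = n$, since $L \leq 1$. Using
  $L \leq 1$ once more, we have
  \[
    L \leq L^s \leq C_1 \rho^{ns} c^{-js}.
  \]
  By Lemma~\ref{lem:count}, the number of pairs with a given $j$ is at
  most $\# W_j \, (\# W_{n-j})^2 \leq K^3 \beta^{2n-j}$. Therefore
  \[
    \int_c^\rho P_n(\lambda) \dd\lambda
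    \leq C_1 K^3 \rho^{ns} \sum_{j=0}^\infty (\beta c^s)^{-j},
  \]
  and the sum is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:dimension}]
  By the case $M = 0$ of Lemma~\ref{lem:rectangle}, the support of
  $\mu$ lies in the union of the rectangles
  $[p_w, p_w + \lambda^n] \times [0,1]$, $w \in W_n$. For each $n$ it
  can thus be covered by at most $2K \beta^n \lambda^{-n}$ squares of
  side $\lambda^n$. Its dimension is therefore at most
  $1 + \frac{\log \beta}{\log 1/\lambda}$.

  For the lower bound, take rational numbers $c$, $s$ and $t$ with
  \[
    0 < c < 1/\beta \qquad \text{and} \qquad
    0 < t < s < \frac{\log \beta}{\log 1/c}.
  \]
  Then $s < 1$ and $\beta c^s > 1$. By Lemma~\ref{lem:pairs}, the sum
  $\sum_n \rho^{-nt} P_n(\lambda)$ is integrable over $[c,\rho]$, and
  hence finite for almost every $\lambda \in [c,\rho]$. For such a
  $\lambda$, \eqref{eq:correlation} gives
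  \begin{align*}
    \iint \frac{\mathrm{d}\mu(z) \dd\mu(z')}{|z-z'|^{1+t}}
    &\leq 1 + \sum_{n=0}^\infty \rho^{-(n+1)(1+t)}
    \int \mu(B(z,\rho^n)) \dd\mu(z) \\
    &\leq 1 + 6 K^2 \rho^{-1-t} \sum_{n=0}^\infty
    \rho^{-nt} P_n(\lambda) < \infty.
  \end{align*}
  By (A), Borel sets of positive measure have dimension at least $1+t$.
  Discard the null sets belonging to the countably many triples
  $(c,s,t)$. For any remaining $\lambda < 1/\beta$, we can choose a
  triple with $c < \lambda$ and with $t$ arbitrarily close to
  $\frac{\log \beta}{\log 1/\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:abscont}]
  Let $1/\beta < c < \rho$. By Lemma~\ref{lem:pairs} with $s = 1$ and
  Fatou's lemma, $\liminf_n \rho^{-n} P_n(\lambda)$ is finite for almost
  every $\lambda \in [c,\rho]$. For such a $\lambda$,
  \eqref{eq:correlation} and Fatou's lemma give
  \[
    \int \liminf_{n \to \infty} \frac{\mu(B(z,\rho^n))}{\rho^{2n}}
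    \dd\mu(z) \leq 6 K^2 \liminf_{n \to \infty} \rho^{-n} P_n(\lambda)
    < \infty.
  \]
  Hence $\mu$ is absolutely continuous by (B). Letting $c$ decrease to
  $1/\beta$ along a sequence completes the proof.
\end{proof}

\end{document}
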